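# Spectral cluster and Strichartz estimates up to the Bragg frequency in oscillating media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sogge's $L^p$ bounds on spectral clusters and the Strichartz estimates hold for elliptic operators with $C^{1,1}$ coefficients, and they fail in general for rougher ones. We prove that they hold without loss, with constants independent of the microstructure, for slowly modulated periodic and quasi-periodic media at all frequencies below the first relevant Bragg resonance. The same is true of the uniform Sobolev inequality for the resolvent. For locally $\varepsilon$-periodic coefficients that are merely measurable in the fast variable, this covers all frequencies $\lambda\le c\varepsilon^{-1}$. For analytic quasi-periodic coefficients with Diophantine exponent $\tau$, it covers $\lambda\le c\varepsilon^{-1}|\log\varepsilon|^{-\tau}$. Explicit examples show that both ranges are optimal for spectral clusters.

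**Contents.** 1. Introduction. 2. Bloch ground states and the ground-state transform. 3. Uniform estimates. 4. Failure at the Bragg frequency. Appendix A. Heat kernel bounds. Appendix B. Estimates for scalar symbols.

## 1. Introduction

### 1.1. General overview

Fix $d\ge2$, $n\ge1$, $\Lambda\ge2$, and write $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$. A medium is described by a real symmetric matrix field $a(x,y)$ and a density $\rho(x,y)$. Both are Borel on $\mathbb R^d\times\mathbb T^n$ and $C^{1,1}$ in the slow variable $x$, with
$$\Lambda^{-1}\le a,\rho\le\Lambda,\qquad |\nabla_x(a,\rho)|,\ |\nabla_x^2(a,\rho)|\le\Lambda. \tag{1.1}$$
Given a matrix $M\in\mathbb R^{n\times d}$, we study the operator
$$L=-\rho_M^{-1}\,\nabla\cdot a_M\nabla,\qquad (a_M,\rho_M)(x):=(a,\rho)(x,Mx), \tag{1.2}$$
which is self-adjoint on $L^2(\mathbb R^d,\rho_M\,dx)$. The choice $M=\varepsilon^{-1}\mathrm{Id}$ gives a locally periodic medium. Taking $n>d$ gives quasi-periodic and multiscale media. We ask at which frequencies the sharp $L^p$ estimates of harmonic analysis hold for $L$ *uniformly in $M$*.

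Without microstructure the answer is classical. Sogge [So] proved for smooth coefficients that
$$\big\|\mathbf 1_{[\lambda,\lambda+1]}(\sqrt L)\big\|_{L^2\to L^p}\lesssim\lambda^{\sigma(p)},\qquad 
\sigma(p):=\begin{cases}\frac{d-1}2\big(\frac12-\frac1p\big),&2\le p\le p_c,\\[2pt] d\big(\frac12-\frac1p\big)-\frac12,&p_c\le p\le\infty,\end{cases} \tag{1.3}$$
where $p_c:=\frac{2(d+1)}{d-1}$. Smith [Sm2] extended this to $C^{1,1}$ coefficients. Strichartz estimates at that regularity are due to Smith [Sm1] and Tataru [Ta]; see [ST, BGT] for the Schrödinger equation. Smith and Sogge [SmSo] showed that $C^{1,1}$ cannot be lowered to $C^{1,\alpha}$ with $\alpha<1$. For bounded measurable coefficients, eigenfunctions can concentrate at the scale of the wavelength [Da, CZ]. Since the constants in the positive results depend on two derivatives of the coefficients, they give no uniform information on (1.2).

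Homogenization suggests that low frequencies should behave better. Comparison with the homogenized equation, however, reaches only part of the relevant range. In an $\varepsilon$-periodic medium, dispersion shifts the frequency $\lambda$ by an amount of order $\varepsilon^2\lambda^3$ [SaSy]. This exceeds the width of the window in (1.3) once $\lambda\gg\varepsilon^{-2/3}$. Higher-order effective equations [BG, ALR] reduce the discrepancy, but at any fixed order they fall short of $\varepsilon^{-1}$ by a power of $\varepsilon$.

The closest earlier work we know is that of Duerinckx and Gloria [DG]. They combine long-time homogenization with estimates for effective operators to obtain large-scale dispersive estimates in periodic, quasi-periodic, and random media. For exactly periodic operators, Floquet theory also gives $L^p$ resolvent bounds at fixed frequency under curvature assumptions on the Fermi surface [Ma]. Kenig, Lin, and Shen [KLS] estimated the boundary flux of spectral clusters in periodic homogenization. To our knowledge, the validity of (1.3) and of lossless Strichartz estimates for (1.2), and the range of frequencies in which to expect them, were open.

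We prove these estimates under a single non-resonance condition, with the minimal $C^{1,1}$ regularity in $x$. We also show that this condition is optimal for (1.3), up to a logarithm in the Hölder class. The results are stated in Section 1.2, and the method is outlined in Section 1.3.

### Notation

- $\|\cdot\|_p$ is the norm of $L^p(\mathbb R^d)$, and $p'$ is the dual exponent. By (1.1), the weight $\rho_M$ only affects constants.
- $\mathbb E[\cdot]$ is the average on $\mathbb T^n$, and $L^2(\mathbb T^n)$ carries the normalized measure. We set $\langle x\rangle=(1+|x|^2)^{1/2}$.
- The semiclassical quantization is $\mathrm{Op}(q)v(z)=(2\pi h)^{-d}\iint e^{i(z-x)\cdot\xi/h}q(z,\xi)v(x)\,dx\,d\xi$. We use the same notation in other dimensions.
- $\mathcal S$ is the class of symbols with $|\partial_z^\alpha\partial_\xi^\beta q|\le C_{\alpha\beta}\,h^{-(|\alpha|-2)_+/2}$ for all $\alpha,\beta$.
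- Implicit constants may depend on $d,n,\Lambda$, on Lebesgue exponents, and on the parameters $\nu,\ell_0$ below. They never depend on $M$ or $\lambda$.

### 1.2. Main results: uniform $L^p$ estimates

#### 1.2.1. Non-resonant frequencies

We distinguish three classes of microstructures. Each comes with a range $N(\lambda)$ of relevant Fourier modes.

- **(P)** *Measurable.* Nothing is assumed beyond (1.1), and $N(\lambda):=\infty$.
- **(H)** *Hölder.* For some $\nu>0$, we have $\sup_x\|(a,\rho)(x,\cdot)\|_{C^\nu(\mathbb T^n)}\le\Lambda$. Here $N(\lambda):=\lambda^{1/\nu}\log(2\lambda)$.
- **(A)** *Analytic.* For some $\ell_0\in(0,1]$, each $(a,\rho)(x,\cdot)$ extends holomorphically to $|\mathrm{Im}\,y|<\ell_0$ and is bounded there by $\Lambda$. Here $N(\lambda):=\log(2\lambda)$.

Bounds on a pair are understood componentwise.

**Definition 1.1.** A frequency $\lambda\ge1$ is *non-resonant* if
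$$|M^Tm|\ge C_0\lambda\qquad\text{for all }m\in\mathbb Z^n\text{ with }0<|m|\le C_0N(\lambda). \tag{1.4}$$
The large constant $C_0$ depends only on $d,n,\Lambda$, and on $\nu$ or $\ell_0$. It is fixed in Section 2.

If $\lambda$ is non-resonant, so is every frequency in $[1,\lambda]$. The main examples are the following, where $|M_0^Tm|\ge c|m|^{-\tau}$ for all $m\ne0$.

| Class | $M$ | Non-resonant frequencies |
|---|---|---|
| (P) | $\varepsilon^{-1}\mathrm{Id}$ | $\lambda\le c\,\varepsilon^{-1}$ |
| (A) | $\varepsilon^{-1}M_0$ | $\lambda\le c\,\varepsilon^{-1}\lvert\log\varepsilon\rvert^{-\tau}$ |
| (H) | $\varepsilon^{-1}M_0$ | $\lambda\le c\,(\varepsilon\lvert\log\varepsilon\rvert^{\tau})^{-\nu/(\nu+\tau)}$ |

Analytic multiscale media $a(x,\frac x{\varepsilon_1},\dots,\frac x{\varepsilon_k})$ are covered up to $\lambda\le c\varepsilon_1^{-1}$ as soon as $\varepsilon_i/\varepsilon_{i+1}\ge C|\log\varepsilon_1|$ for all $i$.

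#### 1.2.2. Estimates below resonance

Throughout, we assume (1.1) and one of (P), (H), (A).

**Theorem 1.** *Let $\lambda\ge1$ be non-resonant.*

*(i) For $2\le p\le\infty$,*
$$\big\|\mathbf 1_{[\lambda,\lambda+1]}(\sqrt L)\big\|_{L^2\to L^p}\lesssim\lambda^{\sigma(p)}.$$

*(ii) For $p_c\le p\le\frac{2d}{d-2}$ with $p<\infty$, and for real $\mu$ with $1\le|\mu|\le\lambda$,*
$$\big\|(L-(\lambda+i\mu)^2)^{-1}\big\|_{L^{p'}\to L^p}\lesssim\lambda^{2\sigma(p)-1}.$$

For $d\ge3$ and $p=\frac{2d}{d-2}$, the bound in (ii) is independent of $\lambda$. It is then the uniform Sobolev inequality of [KRS, DKS].

**Theorem 2.** *Let $\lambda\ge1$ be non-resonant and let $f=\mathbf 1_{[0,\lambda]}(\sqrt L)f$. For $2\le q\le\infty$ and $2\le r<\infty$, set $\gamma=\frac d2-\frac dr-\frac1q$. Then*
$$\|e^{it\sqrt L}f\|_{L^q([0,1];L^r)}\lesssim\|L^{\gamma/2}f\|_2\qquad\text{if }\ \tfrac2q+\tfrac{d-1}r\le\tfrac{d-1}2,$$
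$$\|e^{itL}f\|_{L^q([0,1];L^r)}\lesssim\|L^{\gamma/2}f\|_2\qquad\text{if }\ \tfrac2q+\tfrac{d}r\le\tfrac d2.$$

The exponents are those of the smooth theory, and the endpoints $q=2$ are included. If $(a,\rho)$ does not depend on $y$, we may take $M$ arbitrarily large and recover the $C^{1,1}$ results quoted above. By [SmSo], the regularity in $x$ therefore cannot be lowered on the Hölder scale.

Theorem 1 yields eigenfunction bounds by localization.

**Corollary 1.** *Let $\lambda\ge1$, let $2\lambda$ be non-resonant, and let $2\le p\le\infty$. Let $L_\Omega$ be the Dirichlet realization of (1.2) in an open set $\Omega$, and let $\Omega'\subset\Omega$ lie at distance at least $d_0>0$ from $\partial\Omega$. Then*
$$\big\|\mathbf 1_{[\lambda,\lambda+1]}(\sqrt{L_\Omega})\big\|_{L^2(\Omega)\to L^p(\Omega')}\lesssim_{d_0}\lambda^{\sigma(p)}.$$
*If $a_M,\rho_M$ are $2\pi\mathbb Z^d$-periodic, the same holds with $\Omega=\Omega'=\mathbb T^d$.*

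Without slow modulation, scaling makes the periodic estimates global. This special case is also accessible by exact Floquet theory; compare [DG, Ma].

**Corollary 2.** *Let $(a,\rho)$ be independent of $x$, let $M=\varepsilon^{-1}\mathrm{Id}$, and set $\lambda_\varepsilon=(C_0\varepsilon)^{-1}$. The wave estimate of Theorem 2 holds on the whole time axis for $f=\mathbf 1_{[0,\lambda_\varepsilon]}(\sqrt L)f$. If $d\ge3$, then*
$$\|(L-\zeta)^{-1}\|_{L^{2d/(d+2)}\to L^{2d/(d-2)}}\lesssim1\qquad\text{for all }\zeta\in\mathbb C\setminus[0,\infty)\text{ with }|\zeta|\le\lambda_\varepsilon^2.$$

#### 1.2.3. Optimality

A single resonant mode is enough to destroy (1.3).

**Theorem 3.** *Let $M$ be arbitrary, let $m\in\mathbb Z^n\setminus\{0\}$, and set $\lambda=\frac12|M^Tm|$. For a small constant $\eta_0>0$, set*
$$\eta=\eta_0\ \text{ in class (P)},\qquad\eta=\eta_0|m|^{-\nu}\ \text{ in class (H)},\qquad\eta=\eta_0e^{-2\ell_0|m|}\ \text{ in class (A)}.$$
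*If $\eta\lambda\ge1$, the class contains scalar coefficients, independent of $x$ and of $M$, such that*
$$\big\|\mathbf 1_{[\lambda-\frac12,\lambda+\frac12]}(\sqrt L)\big\|_{L^2\to L^p}\gtrsim(\eta\lambda)^{\frac12(\frac12-\frac1p)}\,\lambda^{\sigma(p)}\qquad\text{for }2<p\le p_c.$$

**Remark 1.2.** In the periodic case, Sogge's bound thus fails by a power of $\lambda$ at $\lambda=\frac1{2\varepsilon}$, for one fixed analytic medium.

In the quasi-periodic case, suppose that $\tau$ is the exact Diophantine exponent, in the sense that $|M_0^Tm|\lesssim|m|^{-\tau}$ along an infinite sequence. In class (A), choose $\varepsilon$ so that $\lambda=e^{4\ell_0|m|}$. The bound then fails by a power of $\lambda$ at $\lambda\simeq\varepsilon^{-1}|\log\varepsilon|^{-\tau}$. In class (H), choose $\lambda$ to be a large multiple of $|m|^\nu$. This shows that the exponent $\frac\nu{\nu+\tau}$ in the table is optimal.

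We do not claim that the frequency range in Theorem 2 is optimal. We also do not treat estimates up to a boundary.

### 1.3. Spectral approach and ground-state transform

We do not approximate the flow of $L$. At frequency $\lambda=h^{-1}$, we instead test $u$ against a packet of Bloch ground states of the medium frozen at a point $z$. This defines a scalar function $Su(z)$ with two properties.

First, $S$ intertwines $h^2L$, up to $O(h)$, with a scalar pseudodifferential operator. Its symbol is the entire ground-state dispersion relation, so no order of dispersion is discarded.

Second, $S$ is bounded *below* in $L^r$ on the low spectral subspace of $L$. This follows from Nash's Hölder estimate. It removes any need to reconstruct $u$ from $Su$ or to describe the higher Bloch bands. The problem is thereby reduced to the estimates of Koch and Tataru [KT] for scalar symbols.

Several ingredients have a history. Analyticity of the Bloch ground state underlies the spectral method in homogenization [CV, BS]. Its use as a summed, infinite-order corrector expansion for periodic waves appears in [DGR]. Approximate Bloch waves for non-periodic media were developed in [BG, DGS] by truncating Taylor series. Here we truncate in Fourier space and solve the truncated eigenvalue problem exactly, which gives the sharp power of the logarithm. Effective Hamiltonians for smoothly modulated crystals go back to [GMS, PST], among others.

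## 2. Bloch ground states and the ground-state transform

We first state the properties of the ground states and of the transform $S$. The proofs follow in Sections 2.3–2.6.

Fix a non-resonant $\lambda=h^{-1}$ with $h\le h_0$, where $h_0$ is a small constant, and set
$$\mathcal H_h:=\mathrm{Ran}\,\mathbf 1_{[0,4]}(h\sqrt L).$$
We shall choose a large constant $K\ge20$, then a small $\delta\in(0,1)$, and finally $C_0$.

### 2.1. Definition of Bloch ground states

Let $c^h=(a^h,\rho^h)$ be the convolution of $(a,\rho)$ in $x$ with an even mollifier at scale $\sqrt h$. In class (A), set $\ell=\ell_0$. In class (H), set $\ell=h^{1/\nu}$ and further convolve in $y$ with $\ell^{-n}\phi(\cdot/\ell)$, where $\hat\phi\in C_c^\infty$ is real, even, and equal to $1$ near $0$. In all classes,
$$|c^h-(a,\rho)|\lesssim h,\qquad|\partial_x^\alpha c^h|\lesssim_\alpha h^{-(|\alpha|-2)_+/2},\qquad(2\Lambda)^{-1}\le a^h,\rho^h\le2\Lambda. \tag{2.1}$$
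In classes (H) and (A), $c^h(x,\cdot)$ is holomorphic and uniformly bounded on $|\mathrm{Im}\,y|<\ell$.

Let $\Pi$ be the Fourier projection of $L^2(\mathbb T^n)$ onto the modes $|m|\le N_h$. We take $N_h=\infty$ in class (P). Otherwise we take $N_h=C_1\ell^{-1}\log\frac1{h\ell}$, with $C_1$ a large constant. For $C_0$ large enough, (1.4) gives
$$\delta h\,|M^Tm|\ge1\qquad\text{for }0<|m|\le2N_h. \tag{2.2}$$
In class (P) this forces $M$ to be surjective, so that $F(Mx)$ is defined almost everywhere for $F\in L^2(\mathbb T^n)$.

Define
$$D:=\delta h\,M^T\nabla_y,\qquad\mathcal V:=\{\varphi\in\mathrm{Ran}\,\Pi:\ \mathbb E[\varphi]=0,\ D\varphi\in L^2(\mathbb T^n)\}.$$
Condition (2.2) has two consequences:
$$\|\varphi\|_{L^2(\mathbb T^n)}\le\|D\varphi\|_{L^2(\mathbb T^n)}\qquad\text{for }\varphi\in\mathcal V, \tag{2.3}$$
$$\sup_{x_0}\ h^{-d}\!\int_{B_h(x_0)}|F(Mx)|^2\,dx\lesssim\|F\|^2_{L^2(\mathbb T^n)}\qquad\text{for }F\in\mathrm{Ran}\,\Pi. \tag{2.4}$$
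The first is Parseval's identity. For the second, integrate $|F(Mx)|^2$ against $W(\frac{x-x_0}h)$, where $W\ge\mathbf 1_{B_1}$ is a Schwartz function with $\hat W\in C_c^\infty(B_1)$. All off-diagonal terms vanish by (2.2).

**Lemma 2.1** (Truncated ground states). *There are $r_0,r_1>0$, depending only on $d,\Lambda$, with the following property. Let $c_0=(a_0,\rho_0)$ be real coefficients on $\mathbb T^n$, with $a_0$ symmetric and $(2\Lambda)^{-1}\le a_0,\rho_0\le2\Lambda$. For $k\in\mathbb C^d$ with $|k|<r_0$, and complex $c=(a,\rho)$ with $\|c-c_0\|_{L^\infty}<r_0$, the equation*
$$-(D+ik)\cdot\Pi\big(a(D+ik)\psi\big)=\mu\,\Pi(\rho\psi) \tag{2.5}$$
*has a unique solution $(\psi,\mu)\in(1+\mathcal V)\times\mathbb C$ with $\|D\psi\|_{L^2}+|\mu|\le r_1$. It is holomorphic in $(k,c)$ and satisfies*
$$\|D\psi\|_{L^2}\lesssim|k|,\qquad|\mu|\lesssim|k|^2.$$
*For $c=c_0$, the number $\mu$ is real when $k$ is real, and $\mu=k\cdot Bk+O(|k|^3)$ with a real symmetric matrix $B\ge(2\Lambda)^{-2}$.*

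Take $\delta$ so small that $5K\delta<r_0$. For $z\in\mathbb R^d$ and $|\xi|<5K$, apply the lemma with $k=\delta\xi$ and $c=c^h(z,\cdot)$, and set
$$\psi_{z,\xi}:=\psi,\qquad\Psi_{z,\xi}:=\delta^{-1}(D+i\delta\xi)\psi,\qquad E(z,\xi):=\delta^{-2}\mu.$$

**Lemma 2.2** (Symbol bounds). *For $\delta$ small enough, real $|\xi|\le4K$, and all multi-indices $\beta$, the following hold.*

*(i) We have $\|\partial_\xi^\beta(\psi_{z,\xi}-1)\|_{L^2}\le C_{\beta,K}\,\delta$ and $\|\partial_\xi^\beta(\nabla_z\psi_{z,\xi},\Psi_{z,\xi})\|_{L^2}\le C_{\beta,K}$, with constants independent of $\delta$.*

*(ii) The function $E$ is real and obeys the bounds of the class $\mathcal S$. Moreover $E(z,0)=0$, $\nabla_\xi E(z,0)=0$, and $\nabla^2_\xi E\ge(2\Lambda)^{-2}$.*

*(iii) We have $\big\|\partial_\xi^\beta(1-\Pi)\big(a^h(z,\cdot)\Psi_{z,\xi},\ \rho^h(z,\cdot)\psi_{z,\xi}\big)\big\|_{L^\infty(\mathbb T^n)}\le C_{\beta,K}\,h$.*

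### 2.2. The ground-state transform

Choose an even Schwartz function $\vartheta\ge0$ with $\int\vartheta=1$ and $\hat\vartheta\in C_c^\infty(B_1)$. Set $\kappa(\xi)=\hat\vartheta(\xi/K)$ and define
$$Su(z):=(2\pi h)^{-d}\int_{\mathbb R^d}\Big(\int_{\mathbb R^d}e^{i(z-x)\cdot\xi/h}\,\kappa(\xi)\,\overline{\psi_{z,\xi}(Mx)}\,d\xi\Big)u(x)\,\rho_M(x)\,dx. \tag{2.6}$$

**Proposition 2.3** (Norm equivalence). *For $K$ large and then $\delta$ small, every $u\in\mathcal H_h$ satisfies*
$$\|Su\|_r\lesssim\|u\|_r\quad(1\le r\le\infty),\qquad\|u\|_r\lesssim\|Su\|_r\quad(2\le r\le\infty).$$

**Proposition 2.4** (Intertwining). *Let $g\in C^\infty(\mathbb R)$, and let $\tilde\kappa\in C_c^\infty(B_{4K})$ equal $1$ on $B_K$. For $u\in\mathcal H_h$ and $2\le r\le\infty$,*
$$\big\|S\,g(h^2L)u-\mathrm{Op}\big(\tilde\kappa\,g(E)\big)Su\big\|_r\lesssim_{g,\tilde\kappa}h^{1-d(\frac12-\frac1r)}\|u\|_2 .$$

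### 2.3. Proof of Lemma 2.1

Write $\psi=1+\varphi$, and equip $\mathcal V$ with the norm $\|D\varphi\|_{L^2}$. The weak form of (2.5) is
$$\mathbb E\big[(D-ik)\chi\cdot a(D+ik)\psi\big]-\mu\,\mathbb E[\rho\chi\psi]=0\qquad\text{for all }\chi\in\mathbb C\oplus\mathcal V. \tag{2.7}$$
In terms of $X=(\varphi,\mu)$, this reads $A_cX+R(X;k,c)=0$, where
$$\langle A_cX,\chi\rangle=\mathbb E[D\chi\cdot aD\varphi]-\mu\,\mathbb E[\rho\chi].$$
The remainder $R$ is polynomial. By (2.3), $\|R(0;k,c)\|\lesssim|k|$, and $R$ has Lipschitz constant $O(|k|+r_1)$ on the ball $\|X\|\le r_1$.

For $r_0$ small, $A_c$ is invertible with a bound depending only on $d,\Lambda$. Indeed, the choice $\chi=1$ determines $\mu$, and the Lax–Milgram lemma then determines $\varphi$. For $r_0\ll r_1\ll1$, the map $X\mapsto-A_c^{-1}R(X;k,c)$ is therefore a contraction of that ball. Its fixed point is a uniform limit of holomorphic iterates, and it satisfies $\|X\|\lesssim|k|$.

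Taking $\chi=1$ in (2.7) gives
$$\mu\,\mathbb E[\rho\psi]=-ik\cdot\mathbb E[a(D+ik)\psi],$$
so that $|\mu|\lesssim|k|^2$.

Now let $c=c_0$. Let $\varphi_k\in\mathcal V$ solve $\mathbb E[D\chi\cdot a(D\varphi_k+k)]=0$ for all $\chi\in\mathcal V$. Then (2.7) gives $\varphi=i\varphi_k+O(|k|^2)$ in $\mathcal V$, and hence
$$\mu\,\mathbb E[\rho]=\mathbb E\big[(k+D\varphi_k)\cdot a(k+D\varphi_k)\big]+O(|k|^3).$$
For real $k$, the function $\varphi_k$ is real, and the quadratic term is at least $|k|^2/(2\Lambda)$ by Jensen's inequality. Finally, for real $k$, the choice $\chi=\bar\psi$ in (2.7) shows that $\mu$ is real. ∎

### 2.4. Proof of Lemma 2.2

*Step 1. Proof of (i) and (ii).*
The maps $\delta^{-1}(\psi-1)$, $\Psi$, and $E$ are holomorphic and bounded by $C_K$ for complex $|\xi|<5K$ and $\|c-c^h(z,\cdot)\|_{L^\infty}<r_0$. Cauchy's estimates bound all their derivatives in $(\xi,c)$.

By the chain rule, a derivative $\partial_z^\alpha$ produces products of factors $\|\partial_z^{\alpha_j}c^h\|_{L^\infty}$ with $\sum_j\alpha_j=\alpha$. Since $\sum_j(|\alpha_j|-2)_+\le(|\alpha|-2)_+$, the stated bounds follow from (2.1).

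Moreover, $E=\xi\cdot B\xi+O(\delta|\xi|^3)$ for complex $\xi$. Hence $\nabla_\xi^2E=2B+O(\delta K)$, which gives the lower bound for $\delta$ small.

*Step 2. Proof of (iii).*
In class (P) we have $\Pi=1$, so consider classes (H) and (A). Fix $z$ and write $c=c^h(z,\cdot)$. By uniqueness in Lemma 2.1,
$$\psi\big(k,c(\cdot+\theta)\big)=\psi(k,c)(\cdot+\theta)\qquad\text{for }\theta\in\mathbb R^n.$$
Cauchy's estimate gives $\|c(\cdot+\theta)-c\|_{L^\infty}<r_0$ for complex $|\theta|\le c_1\ell$, with a constant $c_1>0$. Both sides of the identity are holomorphic there, the right-hand side because $\psi$ is a trigonometric polynomial. The identity thus extends to these $\theta$.

Let $F$ denote $a^h\Psi$ or $\rho^h\psi$. We deduce that $\|F(\cdot+i\theta)\|_{L^2}\le C_K$ for real $|\theta|\le c_1\ell$. Hence $|\hat F(m)|\le C_Ke^{-c_1\ell|m|}$, and
$$\|(1-\Pi)F\|_{L^\infty}\lesssim_K\ell^{-n}e^{-c_1\ell N_h/2}\le h,$$
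provided $c_1C_1\ge2n$. This holds for complex $|\xi|<5K$, so Cauchy's estimates bound the $\xi$-derivatives as well. ∎

### 2.5. Proof of Proposition 2.3

*Step 1. A bound for rough amplitudes.*
For an amplitude $b(z,\xi;x)$ supported in $|\xi|\le K$, set
$$S_bu(z)=(2\pi h)^{-d}\int\Big(\int e^{i(z-x)\cdot\xi/h}b(z,\xi;x)\,d\xi\Big)u(x)\,dx.$$
For vector-valued $b$ and $u$, the product is a dot product. Thus $S=S_{b_0}$, where
$$b_0=\kappa(\xi)\,\overline{\psi_{z,\xi}(Mx)}\,\rho_M(x).$$
Write $[u](x_0)=\big(h^{-d}\int_{B_h(x_0)}|u|^2\big)^{1/2}$, and define
$$\|b\|_*=\sup_{z,\xi,x_0}\ \max_{|\beta|\le d+3}\big\langle\tfrac{x_0-z}h\big\rangle^{-1}\big[\partial_\xi^\beta b(z,\xi;\cdot)\big](x_0),$$
$$\mathcal Mu(z)=h^{-d}\int\big\langle\tfrac{x_0-z}h\big\rangle^{-d-2}[u](x_0)\,dx_0 .$$
We integrate by parts $d+3$ times in $\xi$, and then apply the Cauchy–Schwarz inequality on balls of radius $h$. This gives
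$$|S_bu(z)|\lesssim_K\|b\|_*\,\mathcal Mu(z). \tag{2.8}$$
By Jensen's and Young's inequalities, for $2\le r\le\infty$,
$$\|\mathcal Mu\|_r\lesssim\min\big\{\|u\|_r,\ h^{-d(\frac12-\frac1r)}\|u\|_2\big\}. \tag{2.9}$$

By (2.4) and Lemma 2.2(i), we have $\|b_0\|_*\lesssim1$. For $u\in\mathcal H_h$, estimate (A.3) gives $\|\mathcal Mu\|_r\lesssim\|u\|_r$ for all $1\le r\le\infty$. The upper bound follows.

*Step 2. The lower bound.*
Replacing $\psi_{z,\xi}$ by $1$ in (2.6) gives the operator
$$S^0u(z)=\int\vartheta(e)\,(\rho_Mu)\big(z-\tfrac hKe\big)\,de .$$
By (2.4), (2.8), (2.9), and Lemma 2.2(i),
$$\|Su-S^0u\|_r\le C_K\delta\|u\|_r.$$
Since $\vartheta\ge0$, we have $S^01\ge\Lambda^{-1}$. The Hölder estimate in (A.3) yields
$$\|S^0u-(S^01)u\|_r\le\Lambda\int\vartheta(e)\,\big\|u(\cdot-\tfrac hKe)-u\big\|_r\,de\le CK^{-\alpha_0}\|u\|_r,$$
with $C$ independent of $K$. Therefore
$$\Lambda^{-1}\|u\|_r\le\|Su\|_r+\big(CK^{-\alpha_0}+C_K\delta\big)\|u\|_r .$$
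The norm $\|u\|_r$ is finite by (A.1). Choosing $K$ large and then $\delta$ small, we absorb the last term. ∎

### 2.6. Proof of Proposition 2.4

The constants $K$ and $\delta$ are now fixed. The argument has three steps.

*Step 1. Action of the generator.*
Let $q(z,\xi)$ be a symbol whose $\xi$-derivatives of order at most $d+3$ are bounded by $Q$ on $|\xi|\le K$. We claim that, for $u\in\mathcal H_h$,
$$\big|S_{qb_0}(h^2Lu)-S_{qEb_0}u\big|\lesssim Qh\big(\mathcal Mu+\mathcal M(h\nabla u)\big). \tag{2.10}$$
In the amplitudes below, functions on $\mathbb T^n$ are evaluated at $Mx$, and $a^h,\rho^h$ are frozen at $z$. We use the identity
$$h\nabla_x\big(e^{i\xi\cdot x/h}F(Mx)\big)=e^{i\xi\cdot x/h}\,\delta^{-1}\big((D+i\delta\xi)F\big)(Mx). \tag{2.11}$$

For fixed $z$, the kernel of $S_{q\kappa\bar\psi}$ belongs to $H^1(\mathbb R^d)$, by (2.11) and the proof of (2.8). The weak definition of $L$ thus gives
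$$S_{qb_0}(h^2Lu)=S_{q\kappa\,a_M\bar\Psi}(h\nabla u). \tag{2.12}$$

On the other hand, (2.5) and (2.11) give, in the sense of distributions,
$$-h\nabla\cdot\big(e^{i\xi\cdot x/h}\,\Pi(a^h\Psi)\big)=E\,e^{i\xi\cdot x/h}\,\Pi(\rho^h\psi).$$
We conjugate this equation, test it with a function in $C_c^\infty$, multiply by $q\kappa e^{iz\cdot\xi/h}$, and integrate in $\xi$. By (2.8), the resulting identity extends to $H^1(\mathbb R^d)$:
$$S_{q\kappa\overline{\Pi(a^h\Psi)}}(h\nabla u)=S_{qE\kappa\overline{\Pi(\rho^h\psi)}}\,u. \tag{2.13}$$

To compare (2.12) and (2.13), write
$$a_M\Psi-\Pi(a^h\Psi)=\big(a(x,Mx)-a^h(z,Mx)\big)\Psi+(1-\Pi)(a^h\Psi).$$
By (1.1) and (2.1), the coefficient difference is $O(h+|x-z|)$. By (2.4) and Lemma 2.2(i),(iii), the corresponding amplitude therefore has $\|\cdot\|_*$-norm $O(Qh)$. The same argument applies to $\rho_M\psi-\Pi(\rho^h\psi)$. Now (2.8) gives (2.10).

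*Step 2. Functional calculus.*
Both $E$ and the restriction of $h^2L$ to $\mathcal H_h$ are bounded, so we may assume $g\in C_c^\infty(\mathbb R)$. For $t\in\mathbb R$, set $u_s=e^{ish^2L}u$ and $q_s=e^{i(t-s)E}$. Then
$$\partial_s\big(S_{q_sb_0}u_s\big)=i\big(S_{q_sb_0}(h^2Lu_s)-S_{q_sEb_0}u_s\big).$$
We have $\|u_s\|_2+\|h\nabla u_s\|_2\lesssim\|u\|_2$. Integrating from $0$ to $t$ and using (2.9) and (2.10), we get
$$\big\|Se^{ith^2L}u-S_{e^{itE}b_0}u\big\|_r\lesssim\langle t\rangle^{d+4}\,h^{1-d(\frac12-\frac1r)}\|u\|_2 .$$
Integration against $\hat g(t)$ then yields
$$\big\|Sg(h^2L)u-S_{g(E)b_0}u\big\|_r\lesssim h^{1-d(\frac12-\frac1r)}\|u\|_2. \tag{2.14}$$

*Step 3. Composition.*
Set $q=\tilde\kappa g(E)$, so that $qb_0=g(E)b_0$. The kernel of $\mathrm{Op}(q)$ satisfies
$$|k_q(z,z')|\lesssim h^{-d}\big\langle\tfrac{z-z'}h\big\rangle^{-d-2}.$$
Let $S^zu(z')$ be defined as $Su(z')$, with $\psi_{z',\xi}$ replaced by $\psi_{z,\xi}$. Fourier inversion in $z'$ gives the exact identity
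$$\int k_q(z,z')\,S^zu(z')\,dz'=S_{qb_0}u(z).$$
By (2.4), (2.8), and the bound on $\nabla_z\psi$ in Lemma 2.2(i),
$$|Su(z')-S^zu(z')|\lesssim|z-z'|\,\mathcal Mu(z').$$
Consequently,
$$\big|\mathrm{Op}(q)Su(z)-S_{qb_0}u(z)\big|\lesssim h\int h^{-d}\big\langle\tfrac{z-z'}h\big\rangle^{-d-1}\mathcal Mu(z')\,dz' .$$
Together with (2.9) and (2.14), this proves the proposition. ∎

## 3. Uniform estimates

We now combine Propositions 2.3 and 2.4 with the scalar estimates of Lemma B.1. We use two radial cutoffs, both on $\mathbb R$ and on $\mathbb R^d$: a function $\kappa_1\in C_c^\infty(B_{4K})$ equal to $1$ on $B_{3K}$, and a function $\kappa_2\in C_c^\infty(B_{2K})$ equal to $1$ on $B_K$.

### 3.1. Proof of Theorem 1

Set $h=1/\lambda$ and $\sigma=\sigma(p_c)$.

*Step 1. A quasimode estimate.*
We claim that, if $u,F_1,F_2\in\mathcal H_h$ and $(h^2L-1)u=F_1+F_2$, then
$$\|u\|_{p_c}\lesssim h^{-\sigma}\big(\|u\|_2+h^{-1}\|F_1\|_2+h^{-1-\sigma}\|F_2\|_{p_c'}\big). \tag{3.1}$$
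For $h>h_0$ this follows from (A.1), so let $h\le h_0$.

Set $P=\kappa_1(\xi)(E-1)$. By Lemma 2.2(ii), on $\{E=1,\ |\xi|<3K\}$ we have $|\nabla_\xi E|\gtrsim|\xi|\gtrsim1$. The $d-1$ principal curvatures of this level set are bounded below as well.

Proposition 2.4 with $g(s)=s-1$ gives
$$\mathrm{Op}(P)Su=SF_1+SF_2+O_{L^2}(h\|u\|_2).$$
By Lemma B.1(a) and the upper bound in Proposition 2.3, $\|\mathrm{Op}(\kappa_2)Su\|_{p_c}$ is controlled by the right-hand side of (3.1). Proposition 2.4 with $g=1$ gives
$$\|Su-\mathrm{Op}(\kappa_2)Su\|_{p_c}\lesssim h^{\frac12-\sigma}\|u\|_2 .$$
The lower bound in Proposition 2.3 now yields (3.1).

*Step 2. Proof of (i).*
If $u=\mathbf 1_{[\lambda,\lambda+1]}(\sqrt L)u$, then $\|(h^2L-1)u\|_2\lesssim h\|u\|_2$. Hence (3.1) gives the case $p=p_c$. Smaller $p$ follow by interpolation with $p=2$, and larger $p$ follow from (A.1).

*Step 3. Proof of (ii) for $|\mu|=1$.*
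Let $f\in L^2\cap L^{p'}$ and $u=(L-(\lambda+i\mu)^2)^{-1}f$. Choose $\chi\in C_c^\infty((-1,16))$ equal to $1$ on $[0,9]$. Set $u_0=\chi(h^2L)u$ and $f_0=\chi(h^2L)f$. Then
$$(h^2L-1)u_0=(2i\mu h-h^2)u_0+h^2f_0 .$$
Pairing with $u_0$ and taking imaginary parts gives $\|u_0\|_2^2\lesssim h\|f_0\|_{p_c'}\|u_0\|_{p_c}$. We insert this in (3.1) and apply Young's inequality, to obtain
$$\|u_0\|_{p_c}\lesssim h^{1-2\sigma}\|f_0\|_{p_c'}.$$
Applying (A.1) on both sides gives $\|u_0\|_p\lesssim\lambda^{2\sigma(p)-1}\|f\|_{p'}$.

The remaining part has the form
$$u-u_0=(L+\lambda^2)^{-1/2}\,T\,(L+\lambda^2)^{-1/2}f,\qquad\|T\|_{L^2\to L^2}\lesssim1.$$
The Gagliardo–Nirenberg inequality gives $\|(L+\lambda^2)^{-1/2}\|_{L^2\to L^p}\lesssim\lambda^{\sigma(p)-1/2}$. By duality, $u-u_0$ obeys the same bound as $u_0$.

*Step 4. General $\mu$.*
The dilation $x\mapsto x/|\mu|$ preserves (1.1) and the class of the medium. It replaces $(M,\lambda,\mu)$ by $(M,\lambda,\mu)/|\mu|$. Since $N$ is nondecreasing, the new frequency is non-resonant. The estimate in (ii) is invariant under this dilation, so Step 3 applies. ∎

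### 3.2. Proof of Theorem 2

For the wave equation, set $j=d-1$ and choose $g\in C^\infty(\mathbb R)$ with $g'>0$ and $g(s)=\sqrt s$ for $s\ge1$. For the Schrödinger equation, set $j=d$ and $g(s)=s$.

*Step 1. One dyadic block.*
Let $h^{-1}$ be non-resonant with $h\le h_0$. Let $f=\mathbf 1_{[1,4]}(h\sqrt L)f$, and set $u(t)=e^{itg(h^2L)/h}f$. We claim that
$$\|u\|_{L^q([0,1];L^r)}\lesssim h^{-\gamma}\|f\|_2. \tag{3.2}$$
By (A.1), it suffices to treat the case $\frac2q+\frac jr=\frac j2$.

Choose a Schwartz function $\theta$ with $|\theta|\ge1$ on $[0,1]$ and $\operatorname{supp}\hat\theta\subset[-1,1]$. Set $V(t,z)=\theta(t)Su(t)(z)$. Its semiclassical time frequency $\omega$ lies in $[0,17]\subset[-K,K]$. On $\mathbb R^{1+d}$, consider the symbols
$$P=\kappa_1(\omega)\kappa_1(\xi)\big(\omega-g(E(z,\xi))\big),\qquad\chi=\kappa_2(\omega)\kappa_2(\xi).$$
Propositions 2.3 and 2.4 give
$$\|V\|_{L^2}+h^{-1}\|\mathrm{Op}(P)V\|_{L^2}\lesssim\|f\|_2,$$
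$$\|V-\mathrm{Op}(\chi)V\|_{L^qL^r}\lesssim h^{1-d(\frac12-\frac1r)}\|f\|_2\le h^{-\gamma}\|f\|_2 .$$

The ball $|(\omega,\xi)|<3K$ contains the support of $\chi$. In this ball $\partial_\omega P=1$, and the characteristic set is the graph $\omega=g(E)$. Its Hessian is
$$g'(E)\,\nabla_\xi^2E+g''(E)\,\nabla_\xi E\otimes\nabla_\xi E .$$
By Lemma 2.2(ii), this is uniformly positive on the orthogonal complement of $\nabla_\xi E$. When $g(s)=s$, it is uniformly positive on all of $\mathbb R^d$. In both cases it has $j$ singular values bounded below. Lemma B.1(b) and the lower bound in Proposition 2.3 now give (3.2).

*Step 2. Summation.*
For the wave equation, $u(t)=e^{it\sqrt L}f$, and (3.2) is the desired bound on one block.

For the Schrödinger equation, $u(t)=e^{ithL}f$. We rescale time and sum (3.2) over $O(1/h)$ intervals of length $h$, which gives
$$\|e^{itL}f\|_{L^q([0,1];L^r)}\lesssim h^{-\gamma}\|f\|_2.$$

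For blocks with $h>h_0$, estimate (A.1) gives the bound $h^{-\gamma-1/q}\lesssim h^{-\gamma}$ directly.

Finally, let $f=\mathbf 1_{[0,\lambda]}(\sqrt L)f$. Only blocks with $h^{-1}\le\lambda$ contribute. We sum them using (A.2) and Minkowski's inequality, which applies since $q\ge2$. ∎

### 3.3. Proof of Corollary 1

Choose an even Schwartz function $\varrho\ge\mathbf 1_{[-1,1]}$ with $\hat\varrho$ supported in $|t|<d_0/\Lambda$. Set $\varrho_\lambda(s)=\varrho(s-\lambda)+\varrho(s+\lambda)$. Then
$$\varrho_\lambda(\sqrt L)=\frac1\pi\int\hat\varrho(t)\cos(\lambda t)\cos(t\sqrt L)\,dt .$$
Waves propagate with speed at most $\Lambda$. Hence $\varrho_\lambda(\sqrt{L_\Omega})f=\varrho_\lambda(\sqrt L)f$ for $f$ supported in $\Omega'$.

Decompose the spectrum of $\sqrt L$ into intervals $[i,i+1)$. We use the dual form of Theorem 1(i) for $1\le i\le2\lambda$, and (A.1) for the other intervals. Since $\varrho$ decays rapidly,
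$$\big\|\mathbf 1_{[\lambda,\lambda+1]}(\sqrt{L_\Omega})f\big\|_{L^2(\Omega)}\lesssim\|\varrho_\lambda(\sqrt L)f\|_2\lesssim_{d_0}\lambda^{\sigma(p)}\|f\|_{p'} .$$
Duality gives the claim. On the torus, apply the same argument to a finite cover by small balls. ∎

### 3.4. Proof of Corollary 2

The coefficients do not depend on $x$, so (1.1) is preserved under every dilation $(M,\lambda)\mapsto(TM,T\lambda)$. In class (P), so is (1.4). The wave estimate is scale invariant, and hence holds on intervals of any length $T$ with the same constant.

For the resolvent, write $\zeta=(\lambda+i\mu)^2$ with $\lambda\ge0$ and $\mu\ne0$. If $|\mu|\le\lambda$, rescale to $|\mu|=1$ and apply Theorem 1(ii). If $|\mu|>\lambda$, then $\mathrm{Re}\,\zeta<0$, and the bound follows from Sobolev's inequality. ∎

## 4. Failure at the Bragg frequency

We prove Theorem 3 by a Knapp-type construction at an explicit band edge.

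*Step 1. The medium.*
With $\theta=m\cdot y$, define $a=a_0\,\mathrm{Id}$ and $\rho$ by
$$\frac1{a_0}=1-\frac\eta2\cos\theta\,(1+\cos\theta),\qquad\rho=1+\frac\eta2\cos\theta\,(1-\cos\theta).$$
For $\eta_0$ small, these coefficients satisfy (1.1) and belong to the prescribed class.

Rotate coordinates so that $m\cdot Mx=2\lambda x_1$. Write $x=(x_1,x')$, $s=\lambda x_1$, and $b=\eta\cos2s$. Then
$$1/a_0=1-b\cos^2s,\qquad\rho=1+b\sin^2s.$$

*Step 2. Solutions at the band edge.*
Consider $\mathcal Lw:=(a_0w')'+\rho w$, where primes denote derivatives in $s$. Substitute
$$w=X\cos s+Y\sin s,\qquad a_0w'=-X\sin s+Y\cos s.$$
The equation $\mathcal Lw=0$ becomes the triangular system
$$X'=b\,(X\sin s\cos s-Y\cos2s),\qquad Y'=-b\,Y\sin s\cos s .$$
Set $A=\exp(\frac\eta8\sin^22s)$. Two solutions are $(X,Y)=(A,0)$ and $(X,Y)=(AI,1/A)$, where $I(0)=0$ and $I'=-\eta A^{-2}\cos^22s$.

We can write $I=-\eta(\bar c\,s+J)$, where $\bar c\simeq1$ and $J$ is periodic and bounded in $C^1$. Define the periodic functions
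$$w_0=A\cos s,\qquad w_1=\frac{Jw_0}{\bar c}-\frac{\sin s}{\eta\bar cA}.$$
They satisfy
$$\mathcal Lw_0=\mathcal L(sw_0+w_1)=0,\qquad\|w_1\|_{C^1}\lesssim\eta^{-1}.$$
It follows that, for any smooth function $\chi$,
$$\mathcal L(\chi w_0+\chi'w_1)=\chi''\big(a_0w_0+a_0w_1'+(a_0w_1)'\big)+\chi'''a_0w_1. \tag{4.1}$$

*Step 3. Conclusion.*
Fix nonzero bump functions $\chi_0$ on $\mathbb R$ and $\chi_1$ on $\mathbb R^{d-1}$. For a large constant $R$, set
$$\chi(s)=\chi_0\big(R^{-1}(\eta/\lambda)^{1/2}s\big),\qquad U(x)=(\chi w_0+\chi'w_1)(\lambda x_1)\,\chi_1\big(R^{-1}\lambda^{1/2}x'\big).$$
The function $U$ is supported in a box $Q$ of volume
$$|Q|\simeq R^d(\eta\lambda)^{-\frac12}\lambda^{-\frac{d-1}2}.$$
Since $\eta\lambda\ge1$, we have $|\chi'w_1|\lesssim R^{-1}$. Hence $\|U\|_2^2\simeq|Q|$ for large $R$.

By (4.1), $|(L-\lambda^2)U|\lesssim R^{-2}\lambda\,\mathbf 1_Q$. Set $f=\mathbf 1_{[\lambda-\frac12,\lambda+\frac12]}(\sqrt L)U$. The spectral theorem then gives
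$$\|f-U\|_2\lesssim R^{-2}\|U\|_2.$$
We fix $R$ so large that $\|f\|_{L^2(Q)}\ge\frac12\|U\|_2$. By Hölder's inequality,
$$\|f\|_p\ge\tfrac12|Q|^{-(\frac12-\frac1p)}\|U\|_2\gtrsim(\eta\lambda)^{\frac12(\frac12-\frac1p)}\,\lambda^{\frac{d-1}2(\frac12-\frac1p)}\|U\|_2 .$$
This is the stated bound for $2<p\le p_c$. ∎

## Appendix A. Heat kernel bounds

The facts recalled here use only the ellipticity bounds in (1.1). By the De Giorgi–Nash–Moser theory and Aronson's bounds (see [SC] for operators with a density), the kernel $H$ of $e^{-h^2L}$ satisfies
$$|H(x,x')|\lesssim G_h(x-x'),$$
$$|H(x+e,x')-H(x,x')|\lesssim(|e|/h)^{\alpha_0}\big(G_h(x+e-x')+G_h(x-x')\big).$$
Here $G_h(x)=h^{-d}e^{-c|x|^2/h^2}$, and $c,\alpha_0>0$ depend only on $d,\Lambda$.

The spectral multiplier theorem for operators with Gaussian bounds [DOS] has two standard consequences. First, for $\chi\in C_c^\infty(\mathbb R)$ and $1\le p\le r\le\infty$,
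$$\|\chi(h^2L)\|_{L^p\to L^r}\lesssim_\chi h^{-d(\frac1p-\frac1r)}. \tag{A.1}$$
Second, let $f=\sum_{i\in\mathbb Z}f_i$ be a smooth dyadic decomposition with respect to $\sqrt L$, where $f_i$ has spectrum in $[2^i,2^{i+2}]$. Then
$$\|f\|_r^2\lesssim\sum_i\|f_i\|_r^2\qquad\text{for }2\le r<\infty. \tag{A.2}$$

By (A.1), every $u\in\mathcal H_h$ can be written as $u=e^{-h^2L}w$ with $\|w\|_r\lesssim\|u\|_r$. The kernel bounds then give, for $1\le r\le\infty$,
$$\big\|[u]\big\|_r\lesssim\|u\|_r,\qquad\|u(\cdot+e)-u\|_r\lesssim(|e|/h)^{\alpha_0}\|u\|_r, \tag{A.3}$$
where $[u]$ is the local quadratic average of Section 2.5.

## Appendix B. Estimates for scalar symbols

The following is the theorem of Koch and Tataru for real symbols ([KT], Theorem 2 of the arXiv version). We state it in semiclassical notation and without localization in space.

**Lemma B.1.** *Let $P\in\mathcal S$ be a real symbol on $\mathbb R^k\times\mathbb R^k$, supported in a fixed ball in $\xi$. Let $\chi(\xi)\in C_c^\infty(B_R)$ and $1\le j\le k-1$. On $\{P=0,\ |\xi|<R\}$, assume that $|\nabla_\xi P|\gtrsim1$. Assume also that, on this set, the second fundamental form of $\{\xi:P(x,\xi)=0\}$ has a $j\times j$ minor bounded away from zero.*

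*(a) Let $p=\frac{2(j+2)}j$ and $\sigma=\frac{k-1}2-\frac kp$. If $\mathrm{Op}(P)v=F_1+F_2$, then*
$$\|\mathrm{Op}(\chi)v\|_{L^p}\lesssim h^{-\sigma}\big(\|v\|_{L^2}+h^{-1}\|F_1\|_{L^2}+h^{-1-\sigma}\|F_2\|_{L^{p'}}\big).$$

*(b) Assume in addition that $|\partial_{\xi_1}P|\gtrsim1$ on the same set. Let $2\le q,r\le\infty$ satisfy $\frac2q+\frac jr=\frac j2$ and $(q,r)\ne(2,\infty)$. Then*
$$\|\mathrm{Op}(\chi)v\|_{L^q_{x_1}L^r_{x'}}\lesssim h^{-(\frac{k-1}2-\frac1q-\frac{k-1}r)}\big(\|v\|_{L^2}+h^{-1}\|\mathrm{Op}(P)v\|_{L^2}\big).$$

*Proof.* After a fixed rescaling, [KT] gives these estimates for the Weyl quantization $P^w$, with $\mathrm{Op}(\chi)$ replaced by $(\tilde\phi\chi)^w$, where $\tilde\phi(x)$ is a cutoff to a ball of fixed radius. The constants depend only on finitely many symbol seminorms and on the stated lower bounds. It remains to change the quantization and to remove $\tilde\phi$.

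The $\xi$-derivatives of $P$ are uniformly Lipschitz in $x$. Schur's test therefore gives $\|P^w-\mathrm{Op}(P)\|_{L^2\to L^2}\lesssim h$.

Take a smooth partition of unity $\phi_i=\phi(\cdot-i)$, $i\in\mathbb Z^k$. Take translated cutoffs $\tilde\phi_i$ equal to $1$ on the unit neighborhood of $\operatorname{supp}\phi_i$. The kernel of
$$\mathrm{Op}(\chi)-\sum_i(\tilde\phi_i\chi)^w\phi_i$$
vanishes near the diagonal, and so is $O(h^N\langle x-x'\rangle^{-N})$ for every $N$. This operator is thus negligible.

The functions $v_i=(\tilde\phi_i\chi)^w(\phi_iv)$ have supports with bounded overlap. All the exponents on the left-hand sides are at least $2$, so the norm of $\sum_iv_i$ is controlled by the $\ell^2$-sum of the norms of the $v_i$.

We apply the local estimate to each $\phi_iv$, writing
$$P^w(\phi_iv)=\phi_iP^wv+[P^w,\phi_i]v.$$
Since $\sum_i|\phi_i(x)-\phi_i(x')|^2\lesssim|x-x'|^2$, Schur's test gives
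$$\sum_i\big\|[P^w,\phi_i]v\big\|_{L^2}^2\lesssim h^2\|v\|_{L^2}^2.$$
Finally, $\sum_i\|\phi_iF\|_{L^s}^2\lesssim\|F\|_{L^s}^2$ for $1\le s\le2$. Summing over $i$ proves the lemma. ∎
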